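# Coalition-Proof Nash Equilibrium in Polymatrix Games is AEXP(poly)-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coalition-proof Nash equilibrium, due to Bernheim, Peleg, and Whinston (1987), has a recursive definition: a joint deviation counts only if no subgroup of the deviators has a further deviation that counts. To our knowledge, its complexity beyond two players has remained open. We show that in polymatrix games, both verification and existence are complete for alternating exponential time with polynomially many alternations. Unconditionally, neither problem is in NP. With $k\ge3$ players, they are $\Pi^p_{k-1}$-complete and $\Sigma^p_k$-complete, respectively. In graphical games, both are equivalent to the full first-order theory of the reals.

## 1 Introduction

Game theory predicts the outcome of an interaction by asking which agreements the players would keep. A *Nash equilibrium* withstands deviations by single players. When players can communicate, groups can deviate as well, and a *strong equilibrium* [Aum59] withstands every such deviation. This is demanding, since it counts deviations that the deviators themselves would abandon.

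*Coalition-proof Nash equilibrium* (CPNE) [BPW87] holds a deviation to the same standard as the original agreement. A deviation matters only if no subgroup would deviate from it again, where the second deviation is judged by the same rule. CPNE is a standard refinement in economics, for example in menu auctions [BW86].

The recursion makes the concept difficult to test. One must consider deviations by every coalition, responses by every subcoalition, and so on, with each step ranging over a continuum of mixed strategies. For two players the recursion stops at once, and known results on Nash equilibria apply [GZ89, CS08]. Kapron and Samieefar [KS24] note that the connection with Nash equilibrium is less clear for more players, and we know of no complexity classification there. This paper gives one.

### 1.1 Our Contribution

*Verification* asks whether a given profile is a CPNE, and *existence* asks whether the game has one. Entries in the following table are completeness results unless stated otherwise. Strategies are mixed except in the last row, and the classes are defined in Section 2.

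| Games | Verification | Existence |
|---|---|---|
| Polymatrix | AEXP(poly) | AEXP(poly) |
| Polymatrix, fixed $k\ge3$ players | $\Pi^p_{k-1}$ | $\Sigma^p_k$ |
| Normal form, fixed $k\ge3$ players | $\Pi^{\rm lin}_{k-1}\mathbb R$ | $\Sigma^p_k$-hard, in $\Sigma^{\rm lin}_k\mathbb R$ |
| Graphical, bounded degree | $\mathrm{Th}(\mathbb R)$ | $\mathrm{Th}(\mathbb R)$ |
| Polymatrix, pure strategies | PSPACE | PSPACE |

In polymatrix games, a Nash equilibrium can be verified in polynomial time. Verifying a CPNE requires time $2^{n^{\Omega(1)}}$ on inputs of length $n$, with no complexity assumption.

Our starting point is the proof by Dickey, Psomas, and Terzoglou [DPT26] that Stable Voting is PSPACE-complete. They make a rule that recurses on subsets evaluate a quantifier prefix. Each deleted candidate fixes a variable, and guards neutralize all unintended deletions. We apply this idea to coalitions. One player leaves the deviating coalition at each step, and her strategy is frozen from then on. Guard penalties exclude all other deviations. A frozen mixed strategy is a vector of real numbers, so the quantifiers range over the reals.

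Existence needs a further idea. A deviation by all players overwrites the current profile, so no frozen strategy can store the outermost variable. We store it in the payoffs instead, and use a set of self-enforcing profiles that is not closed.

### 1.2 Related Work

**Coalitional equilibria.** Gilboa and Zemel [GZ89] and Conitzer and Sandholm [CS08] prove NP-hardness of finding high-payoff Nash equilibria, which gives coNP-hardness of two-player CPNE verification. Gottlob, Greco, and Scarcello [GGS05] show that existence of a pure strong equilibrium in graphical games is $\Sigma^p_2$-complete. Liu, Farina, and Ozdaglar [LFO26] show that a coarse correlated analogue of CPNE need not exist.

**Computational complexity.** Recursion also makes the tournament equilibrium set PSPACE-complete [DT26]. Jeroslow [Jer85] shows that each additional player in a multilevel linear program adds a level of the polynomial hierarchy. In that model, the order of moves is part of the input, whereas our games have one simultaneous move. Our gadgets use probabilities as numbers, as in [DGP09], and enforce Boolean values by adapting the game of [CS08].

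## 2 Preliminaries

A game has $k$ players with finite, explicitly listed action sets. Input payoffs are rational. A *profile* $s$ consists of independent mixed strategies. We write $u_i(s)$ for the expected payoff of player $i$, and $u_i(a,s)$ for her payoff from action $a$ against the others' strategies.

A *normal-form* game lists all payoffs. In a *polymatrix* game, a player's payoff is a sum of payoffs from two-player games with the others. In a *graphical* game, it is given by a table over her own and her neighbors' actions. We specify games by formulas for $u_i(a,s)$ that are affine in each other player's strategy. If these formulas are jointly affine, the game is polymatrix.

**Definition 2.1 (CPNE [BPW87]).** In a one-player game, a CPNE is a payoff-maximizing strategy. With more players, $s$ is *self-enforcing* if every nonempty proper subset of the players plays a CPNE of the game obtained by fixing the others' strategies. It is a *CPNE* if it is self-enforcing and no self-enforcing profile pays every player strictly more.

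**Credible deviations.** A *coalition* is a nonempty set $J$ of players. A *deviation* of $J$ from $s$ is a profile $s'$ that agrees with $s$ outside $J$ and pays every member of $J$ strictly more. It is *credible* if every member of $J$ best-responds at $s'$ and no proper subcoalition of $J$ has a credible deviation from $s'$.

A single player has a credible deviation exactly when she is not best-responding. Hence, for $|J|\ge2$, the second condition implies the first. Induction on the number of players gives the following.

**Observation 2.2.** A profile is a CPNE if and only if no coalition has a credible deviation from it. It is self-enforcing if and only if no proper coalition has one.

**Theories of the reals.** We consider prenex sentences with atoms $g>0$ and $g\ge0$. Each polynomial $g$ is written as a sum of *terms* $cL_1\cdots L_d$, where $c$ is rational and each $L_j$ is a rational affine form in the variables of one quantifier block. This includes the usual sums of monomials. A sentence is *linear* if $d=1$ in every term.

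Let $\mathrm{Th}(\mathbb R)$ be the problem of deciding arbitrary sentences. The class $\Sigma_m\mathbb R$ consists of the problems reducible to sentences with $m$ alternating blocks, starting with $\exists$ (see [SŠ24]). For $\Sigma^{\rm lin}_m\mathbb R$, we also require that every term has at most one factor from the last block. This class contains $\Sigma^p_m$ and $\Sigma_{m-1}\mathbb R$, and is contained in $\Sigma_m\mathbb R$. The $\Pi$ classes are the complements. All reductions are polynomial-time many-one.

The class AEXP(poly) is alternating time $2^{n^{O(1)}}$ with $n^{O(1)}$ alternations. It contains NEXP and is closed under complement. We use three results on linear formulas:

1. They admit quantifier elimination [FR75].
2. For fixed $m$, deciding linear sentences with $m$ blocks, starting with $\exists$, is $\Sigma^p_m$-complete [Son85].
3. Deciding linear sentences is complete for alternating exponential time with linearly many alternations [Ber80]. By padding, it is AEXP(poly)-complete.

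### 2.1 Example: Credible Deviations

For this example, allow only pure strategies. Player 1 chooses from $\{0,1\}$, and players 2 and 3 choose from $\{0,1,2\}$. The profiles $(0,0,0)$, $(1,1,1)$, and $(1,2,2)$ pay $(0,0,0)$, $(1,1,1)$, and $(0,h,h)$, respectively. All other profiles pay $-10$ to everyone.

The only deviation from $(0,0,0)$ takes all three players to $(1,1,1)$. If $h=0$, it is credible, so $(0,0,0)$ is not a CPNE. If $h=2$, players 2 and 3 can credibly move on to $(1,2,2)$, so $(0,0,0)$ is a CPNE. Each level of the recursion thus negates the answer of the next.

## 3 The Game Construction

Let $\Delta(A)$ denote the simplex of distributions on a finite set $A$. A *standard formula* $\psi_1$ has blocks $x^i\in\Delta(A_i)$ and is given by

$$
\psi_{r+1}=\exists x^{r+1}\,\varphi,\qquad \psi_i=\exists x^i\,\neg\psi_{i+1}\quad(1\le i\le r).
$$

Here $r\ge0$, the formula $\varphi$ is built from atoms using $\wedge$ and $\vee$, and each term has at most one factor from $x^{r+1}$. We allow a free block $x^0\in\Delta(A_0)$, which is used only in Section 5. Without it, $\psi_1$ is a *standard sentence*. Write $x=(x^0,\dots,x^r)$.

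**Lemma 3.1 (Standard form).** The following conversions preserve truth and take polynomial time.

- (a) A quantified Boolean formula with $m$ blocks, starting with $\exists$, becomes a linear standard sentence with $m$ blocks.
- (b) A sentence of the form defining $\Sigma^{\rm lin}_m\mathbb R$ becomes a standard sentence with $m$ blocks, even when $m$ is part of the input.
- (c) Any linear sentence becomes a linear standard sentence.

The proof is in Appendix A.

### 3.1 Main Construction

A *checker* is a game $H(x)$ with at least two players, whose payoffs are affine in each block of $x$. It *accepts* $x$ if it has a self-enforcing profile in which all payoffs are positive. It is *correct* if it accepts exactly when $\psi_{r+1}(x)$ holds.

**Construction 3.2 (The game $G$).** Fix a standard formula and a checker. Players $1,\dots,r$ are *variable players*, and players $r+1,\dots,k$ are those of the checker. The *level* of player $i$ is $\ell(i)=\min(i,r+1)$.

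1. **Actions.** Player $i$ has *waiting actions* $W_0,\dots,W_{\ell(i)-1}$, where $W_t$ has *phase* $t$. She also has *working actions*, all of phase $\ell(i)$. These are the elements of $A_i$ for a variable player, and her actions in $H$ for a checker player.
2. **Rewards of variable players.** Let $\tau$ be the phase of player $i+1$'s action. Player $i$ receives $\tau$ if $\tau\le i$, and $0$ otherwise.
3. **Rewards of checker players.** The action $W_t$ earns $t$. A working action earns $r$ plus its payoff formula from $H(x)$. The formula is evaluated at the probabilities of the working actions, with $x^i$ read from player $i$.
4. **Guards.** Actions $a_i,a_{i+1}$ of consecutive players *conflict* unless
$$\mathrm{phase}(a_i)=\min\bigl(\mathrm{phase}(a_{i+1}),\ell(i)\bigr).$$
Each conflict costs both players $K=(2k+2)V$, where $V\ge1$ bounds the absolute value of all rewards.

A player's payoff is her reward minus her conflict costs. A suitable $V$ is obtained by summing the absolute values of all coefficients in the rewards.

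### 3.2 Useful Definitions

A profile is at *stage* $t\in\{0,\dots,r+1\}$ if each player $i$ uses only actions of phase $\min(t,\ell(i))$. It is *legal* if it is at some stage. A pure profile is legal exactly when it has no conflict.

Let $J_t=\{t,\dots,k\}$ for $1\le t\le r+1$. At stage $t\le r$, players $1,\dots,t$ hold values $x^1,\dots,x^t$, and every player $i\ge t$ earns $t$. At any stage $t$, every variable player $i<t$ earns $0$. Let $s^0$ be the profile in which everyone plays $W_0$.

## 4 Hardness of Verification

**Theorem 4.1.** Verification is AEXP(poly)-complete for polymatrix games. For every fixed $k\ge2$, it is $\Pi^p_{k-1}$-complete for $k$-player polymatrix games and $\Pi^{\rm lin}_{k-1}\mathbb R$-complete for $k$-player normal-form games.

*Proof.* The upper bounds are proved in Appendix B. Hardness rests on three lemmas, proved in Sections 4.1 and 4.2. The first keeps the recursion on legal profiles.

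**Lemma 4.2 (Guard Lemma).** Every credible deviation from a legal profile of $G$ is legal.

The second shows that two players can evaluate the last quantifier. For two players, the self-enforcing profiles are exactly the Nash equilibria.

**Lemma 4.3 (Checker Lemma).** A correct checker with two players, the *prover* and the *auditor*, can be built in polynomial time. If $\varphi$ is linear, the resulting game $G$ is polymatrix. When the checker accepts, the prover's largest payoff in an equilibrium with both payoffs positive is $1$.

The third matches coalitions with quantifiers.

**Lemma 4.4 (Recursion Lemma).** Suppose the checker is correct. Let $s$ be at stage $t\le r$, and let $J$ be a coalition, with $J\subsetneq J_t$ if $t\ge1$. Then $J$ has a credible deviation from $s$ if and only if $J=J_{t+1}$ and $\psi_{t+1}(x^0,\dots,x^t)$ holds.

Given a standard sentence with $r+1$ blocks, build $G$ using Lemma 4.3. It has $k=r+2$ players. By Lemma 4.4 with $t=0$,

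$$
s^0\text{ is a CPNE of }G\iff\psi_1\text{ is false}.\tag{1}
$$

For fixed $k$, the normal form of $G$ has polynomial size. The three hardness claims now follow from parts (c), (a), and (b) of Lemma 3.1, respectively. ∎

### 4.1 Correctness of the Guard and Checker Gadgets

#### 4.1.1 The Guard Lemma

*Proof of Lemma 4.2.* Let $s'$ be a credible deviation of $J$ from a legal profile $s$, and put $\varepsilon=2V/K$. Every $i\in J$ has $u_i(s')>u_i(s)\ge-V$. Rewards are at most $V$, so a consecutive pair containing a member of $J$ conflicts with probability at most $\varepsilon$. The other pairs are unchanged and never conflict.

In particular, players $k-1$ and $k$ have equal phases with probability at least $1-\varepsilon$. By independence, player $k$ uses some phase $t$ with probability at least $1-\varepsilon$. By a union bound, a pure profile drawn from $s'$ is at stage $t$ with probability at least $1-k\varepsilon>0$. Each player outside $J$ uses a single phase, which must therefore be her phase for stage $t$.

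Now let $i\in J$, and let $a$ be an action whose phase is not $\min(t,\ell(i))$. If $i<k$, then $a$ conflicts with every stage-$t$ action of player $i+1$. If $i=k$, it conflicts with every stage-$t$ action of player $k-1$. Hence

$$
u_i(a,s')\le V-K(1-k\varepsilon)=-V<u_i(s').
$$

Since $i$ best-responds, she does not use $a$. Thus $s'$ is at stage $t$. ∎

#### 4.1.2 The Checker Lemma

*Proof of Lemma 4.3.* We first turn $\varphi$ into a constraint system, and then turn the system into a game.

**The system.** Rescale the affine forms so that each has absolute value at most $1$ on its simplex. Let $M$ be $1$ plus the sum of $|c|$ over all terms. The unknowns and constraints are as follows.

- The coordinates of $x^{r+1}$ are unknowns, constrained to lie in $\Delta(A_{r+1})$.
- For each term $cL_1\cdots L_d$, put the factor from the last block first, if there is one. Add unknowns with $w_1=L_1$ and $w_j=L_jw_{j-1}$ for $2\le j\le d$. Let $\tilde g$ be $g$ with each term replaced by its $cw_d$.
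- Add an unknown $\delta$, and a *bit* $\beta_\theta$ for each subformula $\theta$. Require $\beta_\varphi=1$.
- The bit of a conjunction is at most each of its children's bits. The bit of a disjunction is at most their sum.
- For an atom $g>0$ with bit $\beta$, require $\tilde g\ge\delta-M(1-\beta)$. For an atom $g\ge0$, require $\tilde g\ge-M(1-\beta)$.

In a solution with $\delta>0$ and bits in $\{0,1\}$, every subformula with bit $1$ is true, so $\psi_{r+1}(x)$ holds. Conversely, if $\psi_{r+1}(x)$ holds, take a witness, set the bits to the truth values, and choose $\delta>0$ small. This gives such a solution with all unknowns in $[-1,1]$.

**The game.** Suppose there are $D$ unknowns, of which $b$ are bits. The prover has actions $v^+,v^-$ for each unknown $v$, a *probe* for each bit, and an idle action. From her strategy $y$, read a bit as $\beta=Dy(\beta^+)$, and any other unknown as $v=D(y(v^+)-y(v^-))$. Add the constraint $y(\beta^+)+y(\beta^-)=1/D$ for each bit.

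Write all constraints as inequalities $f_j(x,y)\le0$. Each $f_j$ is affine in $x$ and in $y$ separately, and is jointly affine if $\varphi$ is linear.

The auditor has *approvals* $\beta^+,\beta^-$ for each bit, and an *objection* for each $f_j$. Let $q$ be his strategy and $\bar q$ his total probability of approval. The payoffs are:

| Player | Action | Payoff |
|---|---|---|
| Prover | $\beta^\pm$, for a bit $\beta$ | $\bar q-q(\beta^\mp)$ |
| Prover | probe of $\beta$ | $\bar q+\bar q/b-q(\beta^+)-q(\beta^-)$ |
| Prover | any other action | $\bar q$ |
| Auditor | any approval | $\delta(y)$ |
| Auditor | objection $j$ | $\delta(y)+f_j(x,y)$ |

If $\varphi$ is linear, these formulas are jointly affine, so $G$ is polymatrix.

**(⇒)** Consider an equilibrium with both payoffs positive. The prover's payoff forces $\bar q>0$. Approval is therefore a best response, so every $f_j\le0$ and the auditor earns $\delta(y)>0$.

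It follows that the prover uses $\delta^+$, so her payoff is $\bar q\le1$. No probe pays more than this, so $q(\beta^+)+q(\beta^-)\ge\bar q/b>0$ for every bit. One of her actions $\beta^+,\beta^-$ thus pays less than $\bar q$ and is unused. Hence every bit is $0$ or $1$, and $\psi_{r+1}(x)$ holds.

**(⇐)** Take a solution with $\delta>0$, bits in $\{0,1\}$, and all unknowns in $[-1,1]$. The prover encodes it using probability at most $1/D$ per unknown, and is otherwise idle. For each bit, the auditor puts probability $1/b$ on $\beta^+$ if $\beta=1$, and on $\beta^-$ otherwise.

Every action the prover uses pays $1$, and none pays more. Approvals pay $\delta$, and no objection pays more. This is an equilibrium with payoffs $(1,\delta)$. ∎

### 4.2 Credible Deviations from Legal Profiles

We first show that the waiting actions do not disturb the checker.

**Claim 4.5.** Let $s$ be at stage $r+1$ and let $J\subsetneq J_{r+1}$. The credible deviations of $J$ from $s$ are the same in $G$ and in $H(x)$.

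*Proof.* A credible deviation in $G$ is legal by Lemma 4.2. It stays at stage $r+1$, because some checker player lies outside $J$. At that stage, the checker players' payoffs in the two games differ by the constant $r$. A waiting action causes a conflict and pays at most $V-K<-V$, so it is never a best response. Gains and best responses therefore agree in the two games. The claim follows by induction on $|J|$. ∎

*Proof of Lemma 4.4.* Suppose $J$ has a credible deviation $s'$. By Lemma 4.2, it is at some stage $t'$.

- If $t'<t$, every member of $J_t$ changes phase. This contradicts $J\subsetneq J_t$.
- If $t'=t$, no payoff changes, which is impossible.
- If $t'>t$, every member of $J_{t+1}$ changes phase, so $J=J_{t+1}$. If moreover $t'>t+1$, then $t+1$ is a variable player whose payoff goes from $t$ to $0$, which is impossible.

Hence $J=J_{t+1}$ and $t'=t+1$. We determine when such a credible deviation exists by backward induction on $t$.

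**Base case ($t=r$).** Moving to stage $r+1$ benefits all checker players exactly when their payoffs in $H(x)$ are positive. By Claim 4.5, the move is credible exactly when the new profile is also self-enforcing in $H(x)$. So a credible deviation exists if and only if the checker accepts, that is, if and only if $\psi_{r+1}(x)$ holds.

**Induction step ($t<r$).** Moving to stage $t+1$ amounts to choosing $x^{t+1}$. Every choice raises each member's payoff from $t$ to $t+1$. By the induction hypothesis, some proper subcoalition then has a credible deviation exactly when $\psi_{t+2}$ holds. So a credible move exists if and only if $\exists x^{t+1}\neg\psi_{t+2}$, which is $\psi_{t+1}$. ∎

## 5 Extension to Existence

Every two-player game has a CPNE, since its set of Nash equilibria is nonempty and compact. From three players on, existence expresses one more quantifier than verification.

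**Theorem 5.1.** Existence is AEXP(poly)-complete for polymatrix games. For every fixed $k\ge3$, it is $\Sigma^p_k$-complete for $k$-player polymatrix games. For $k$-player normal-form games, it is $\Sigma^p_k$-hard and lies in $\Sigma^{\rm lin}_k\mathbb R$.

*Proof.* The upper bounds are in Appendix B. For hardness, consider

$$
\Theta=\exists a\in\{0,1\}^n\ \forall v\in\Delta(A)\ \psi(a,v),
$$

where $\psi$ is a linear standard formula with $r+1$ quantified blocks and free variables $a,v$. We build a polymatrix game with $r+3$ players that has a CPNE exactly when $\Theta$ is true.

This suffices. The encoding in Lemma 3.1(a) puts any $\Sigma^p_{r+3}$ quantified Boolean formula in this form. Lemma 3.1(c), with dummy $a$ and $v$, does so for any linear sentence.

**The new player.** We add a player $0$ to the $r+2$ *old* players. She has one *exit action* for each old player. She also has *value actions* $(c,z)$, where $c\in([n]\times\{0,1\})\sqcup A$ and $z\in\{0,1\}$.

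For her strategy $p$, let $\eta(p)$ be the probability of exiting and $e(p)$ the probability of a value action with $z=1$. Put $p_c=p(c,0)+p(c,1)$ and

$$
\lambda(p)=(n+1)\sum_{j=1}^n2^{j-1}p_{(j,1)}.
$$

Call $p$ *well formed* if $\eta(p)=0$ and there is an $a\in\{0,1\}^n$ with $p_{(j,a_j)}=1/(n+1)$ and $p_{(j,1-a_j)}=0$ for all $j$. Then $p$ encodes $a$ and $v=((n+1)p_c)_{c\in A}$, and $\lambda(p)$ is the integer with binary digits $a$. Every triple $(a,v,e)$ with $e\in[0,1]$ arises in this way.

Call $p$ *good* if it is well formed and either $e(p)=0$, or $0<e(p)<1$ and $\psi(a,v)$ is false. The statement "$p$ is not good" reads

$$
p\text{ is not well formed}\ \vee\ e(p)=1\ \vee\ \bigl(e(p)>0\wedge\psi(a,v)\bigr).
$$

Moving the quantifier-free conditions inside the prefix makes this a linear standard formula $\psi_1(p)$ with $r+1$ quantified blocks.

**The game.** Build $G$ for $\psi_1$, with $x^0=p$, and make three changes.

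1. Give each old player $i$ a duplicate $W_0'$ of $W_0$. Let $\omega_i$ and $\pi_i$ be her probabilities of $W_0$ and $W_0'$. Add $e(p)-\pi_2$ to player 1's reward for $W_0'$, and choose $V$ to bound the resulting rewards.
2. Give player 1 the side payment $e(p)+\lambda(p)-B\eta(p)$, and every other old player $e(p)-\lambda(p)-B\eta(p)$, where $B=V+2^n$.
3. Let $\mu$ be the average of the $\pi_i$. Player 0 earns $\mu$ from each value action, and $(\mu+1-\omega_i)/2$ from exit action $i$.

The game is still polymatrix. Call a profile *calm* if $\pi_i=1-\omega_i=\mu$ for every old player $i$. At a calm profile, every action of player 0 pays $\mu$.

Suppose a profile is not calm. Since $1-\omega_i\ge\pi_i$ for all $i$, some $i$ has $1-\omega_i>\mu$. A best-responding player 0 therefore exits with probability one. Also $\mu<1$, since $\mu=1$ implies calmness. We obtain:

> (∗) If player 0 best-responds at a profile that is not calm, she earns less than $1$ and every old player earns at most $V-B=-2^n$.

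Let $s(p)$ be the calm profile in which player 0 plays $p$ and $\mu=e(p)$. For good $p$, it pays $e$ to player 0, $e+\lambda$ to player 1, and $e-\lambda$ to the others. All of these exceed $-2^n$.

**Claim 5.2.** The calm self-enforcing profiles are exactly the profiles $s(p)$ with $p$ good.

*Proof.* Consider a calm Nash equilibrium. If $e(p)>\mu$, player 1 strictly prefers $W_0'$ to $W_0$, so $\mu=1$, a contradiction. If $e(p)<\mu$, she strictly prefers $W_0$, so $\mu=0$, again a contradiction. The profile is therefore $s(p)$.

Next consider coalitions of old players at $s(p)$. The side payments are constant for them and can be ignored, after which everyone earns $0$. Lemma 4.2 still applies, as it uses only the phases and the bound $V$. The only affected step of Lemma 4.4 is the case $t'=t=0$. In that case only player 1 could gain, and she cannot do so alone because $\pi_2=e(p)$. Hence some coalition of old players has a credible deviation exactly when $p$ is not good.

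Finally, let $p$ be good, and suppose a proper coalition containing player 0 has a credible deviation $s'$. She cannot gain alone, so the coalition contains an old player. By (∗), $s'$ is calm. Some old player is outside the coalition, so $\mu$ is unchanged. Player 0 then does not gain, a contradiction. ∎

For good $p$ and $p'$, the profile $s(p')$ pays everyone more than $s(p)$ exactly when

$$
e(p')-e(p)>|\lambda(p')-\lambda(p)|.
$$

The left side is less than $1$ and the right side is an integer. So this happens exactly when $p$ and $p'$ encode the same $a$ and $e(p')>e(p)$.

**If $\Theta$ is true,** take a witness $a$ and a well-formed $p$ encoding it with $e(p)=0$. No good $p'$ encodes $a$ with $e(p')>0$. By Claim 5.2 and (∗), $s(p)$ is self-enforcing and no self-enforcing profile pays everyone more. It is therefore a CPNE.

**If $\Theta$ is false,** then every $a$ and every $e\in(0,1)$ occur together in some good strategy. Each calm self-enforcing profile is thus dominated by one with the same $a$ and a larger $e$. By (∗), every other self-enforcing profile is dominated by a calm one with $e$ close to $1$. No CPNE exists. ∎

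## 6 Extensions to Graphical Games and Pure Strategies

Lemma 4.4 allows any correct checker. We use this freedom twice.

**Theorem 6.1.** For graphical games, verification and existence are polynomial-time equivalent to $\mathrm{Th}(\mathbb R)$. This holds even for games of bounded degree in which each payoff depends on at most five other players.

*Proof.* The upper bounds are in Appendix B. Given any sentence, add dummy first and last blocks as needed and apply Lemma 3.1(b). We may assume $r\ge1$. In the game of Theorem 4.1, only the auditor depends on many players. We relay their values to him along a chain.

**Verification.** For each $j\in[r]$, add a *copier* and an *inspector* to the checker. Copier $j$ has actions $A_1\sqcup\dots\sqcup A_j$ and strategy $c^j$. The intended equations are

$$
jc^j=\bigl((j-1)c^{j-1},\,x^j\bigr),
$$

with $c^1=x^1$. Inspector $j$ has an approval paying $1$. For each coordinate of the $j$th equation, he has two objections, paying $1$ plus or minus the difference of its sides. Copier $j$ earns the probability that inspector $j$ approves. The auditor reads $x$ from $rc^r$.

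In an equilibrium with all payoffs positive, each inspector approves with positive probability. All the equations then hold, so $rc^r=x$, and Lemma 4.3 gives $\psi_{r+1}(x)$.

Conversely, suppose $\psi_{r+1}(x)$ holds. Let the copiers copy exactly and the inspectors approve, and choose an equilibrium from Lemma 4.3 that pays the prover $1$. Copiers earn their maximum and join no deviation. With their strategies fixed, inspectors cannot gain. The prover and auditor have no credible deviation, singly or together, by Lemma 4.3. The profile is thus self-enforcing, and the checker is correct.

Equivalence (1) now gives hardness. Each payoff depends on at most two guard neighbors and three other players, and each player affects a bounded number of payoffs.

**Existence.** Applying the construction of Theorem 5.1 to a false sentence with $r=0$ gives a fixed three-player game $Z$ without a CPNE. Shift its payoffs to be nonpositive. For each player $i$ of $G$, add three players who play $Z$, with payoffs multiplied by the probability that $i$ does not play $W_0$.

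In a CPNE all these probabilities are zero, since otherwise some triple would be playing a CPNE of $Z$. The new players then earn their maximum and join no deviation. They do not affect the payoffs in $G$. Hence a CPNE exists exactly when $s^0$ is a CPNE of $G$. ∎

**Theorem 6.2.** If profiles and deviations are restricted to pure strategies, verification and existence are PSPACE-complete for polymatrix games.

*Proof.* A depth-first evaluation of the definition stores at most $k$ nested coalitions with their pure profiles, so both problems lie in PSPACE.

The proofs of Lemmas 4.2 and 4.4 apply unchanged to pure strategies, with $x^i$ ranging over $A_i$. We reduce from the PSPACE-complete problem of deciding $\exists x_1\forall x_2\cdots\exists x_r\,\chi$, where $r$ is odd and $\chi$ is in CNF [SM73]. Let each $A_i$ consist of the two truth values.

The prover has one working action, paying $1$. The auditor has one for each clause, paying $1$ minus the number of its true literals. These actions play the role of the clause candidates in [DPT26]. The checker accepts exactly when $\chi$ is false. With $\psi_{r+1}=\neg\chi$, the sentence $\psi_1$ is the given formula, and (1) proves hardness of verification.

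For existence, add a player with actions *in* and *out*. Playing *in* pays $0$. Playing *out* pays the number of other players not using $W_0$, minus $1/2$. When she plays *out*, every other player receives a bonus for $W_0$ that makes it strictly dominant.

The only possible pure equilibrium is now $(\textit{in},s^0)$. The new player gains from a deviation only if she plays *out* and another member leaves $W_0$. That member is not best-responding, so such a deviation is not credible. Hence a pure CPNE exists exactly when $s^0$ is one in $G$. ∎

## 7 Discussion

Each additional player adds one quantifier alternation to coalition-proofness. The kind of game determines what the quantifiers can express: Boolean logic for pure strategies, linear arithmetic for polymatrix games, and full real arithmetic for graphical games.

One entry of our table is not tight. For normal-form games with a fixed number $k\ge3$ of players, we place existence only between $\Sigma^p_k$ and $\Sigma^{\rm lin}_k\mathbb R$. The outermost variable must be stored in $k$ payoffs, and we do not know how to store an arbitrary real vector there.

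A second question concerns approximation. Our lower bounds for mixed strategies use exact indifference and arbitrarily small gains. It would be interesting to know how far the complexity drops when deviators must gain a fixed amount.

## A Deferred Proof of Section 3

*Proof of Lemma 3.1.* An alternating prefix takes the standard shape on writing $\forall$ as $\neg\exists\neg$ and pushing any final negation into the atoms. A quantifier-free restriction on the range of a variable can be moved into the quantifier-free part without changing the prefix. It therefore suffices to make every block range over a simplex.

**(a)** For each block, use one coordinate per Boolean variable and one spare coordinate. A variable is true when its coordinate is positive.

**(b)** Represent a block $y\in\mathbb R^n$ as $(u-v)/w$, where $(u,v,w)$ lies in the simplex with $2n+1$ coordinates and $w>0$. For each block, multiply every atom by $w^d$, where $d$ is the largest number of factors from that block in any term. Each factor $L(y)$ becomes the affine form $wL((u-v)/w)$, and the unused powers of $w$ become additional factors. The size stays polynomial, and $d\le1$ for the last block.

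**(c)** Let $\Phi=Q_1y_1\cdots Q_ny_n\,\varphi$, and let $\theta_i(y_1,\dots,y_i)$ be the formula following the $i$th quantifier. By quantifier elimination, each $\theta_i$ is equivalent to a Boolean combination of finitely many affine inequalities. Hence there is a $\Lambda\ge1$ with the following property. If $M\ge1$ and $|y_1|,\dots,|y_{i-1}|\le M$, then the truth value of $\theta_i$ is constant for $y_i\ge\Lambda M$, and also for $y_i\le-\Lambda M$. The reduction does not need to compute $\Lambda$.

By backward induction on $i$, restricting each $y_i$ to $[-M_i,M_i]$ preserves truth whenever $M_0=1$ and $M_i\ge\Lambda M_{i-1}$ for all $i$.

Obtain $\Phi'(e_0,\dots,e_n)$ by multiplying the constant term of each atom by $e_0$ and restricting to $|y_i|\le e_i$. By scaling, $\Phi'$ is equivalent to $\Phi$ whenever $e_0>0$ and $e_i\ge\Lambda e_{i-1}$ for all $i$. Set $e_n=1$ and consider

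$$
\forall d_{n-1}\in(0,1]\ \exists e_{n-1}\in(0,d_{n-1}]\ \cdots\ \forall d_0\in(0,1]\ \exists e_0\in(0,d_0]\quad\Phi'.
$$

Either side of this quantifier game can force $e_{i-1}\le e_i/\Lambda$ for all $i$. The sentence is therefore equivalent to $\Phi$. All its variables lie in $[-1,1]$, so each can be written as $u-v$ with $(u,v)$ in a simplex. Inserting dummy blocks makes the prefix alternate and start with $\exists$. ∎

## B Upper Bounds

We express coalition-proofness by a short formula. Player $i$ best-responds at $s$ exactly when

$$
\mathrm{BR}_i(s):=\bigwedge_{a,a'}\bigl(s_i(a)=0\ \vee\ u_i(a,s)\ge u_i(a',s)\bigr)
$$

holds. If she best-responds at both $s$ and $s'$, then $u_i(s')>u_i(s)$ is equivalent to

$$
\mathrm{Gain}_i(s,s'):=\bigvee_a\bigwedge_{a'}u_i(a,s')>u_i(a',s).
$$

These formulas have polynomial size in all three representations. For polymatrix games they are linear, although $u_i(s)$ itself is quadratic.

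Encode coalitions by variables restricted to $\{0,1\}$. Let $\mathrm{Step}(s,I,s')$ say that $|I|\ge2$, that $s'$ is a profile agreeing with $s$ outside $I$, and that $\mathrm{BR}_i(s')\wedge\mathrm{Gain}_i(s,s')$ holds for all $i\in I$. Let $F_0$ be false, and define

$$
F_m(s,J):=\exists I,s'\ \bigl[I\subsetneq J\ \wedge\ \mathrm{Step}(s,I,s')\ \wedge\ \neg F_{m-1}(s',I)\bigr].
$$

Suppose $|J|\le m+2$ and all members of $J$ best-respond at $s$. By induction on $m$, $F_m(s,J)$ holds exactly when a proper subcoalition of $J$ has a credible deviation from $s$. Thus, for $k\ge2$, the profile $s$ is a CPNE exactly when

$$
\bigwedge_i\mathrm{BR}_i(s)\ \wedge\ \neg\exists I,s'\,\bigl[\mathrm{Step}(s,I,s')\wedge\neg F_{k-2}(s',I)\bigr].
$$

Each $F_m$ contains one copy of $F_{m-1}$, so this formula has polynomial size even when $k$ is part of the input. It has $k-1$ alternating blocks, starting with $\forall$. Prefixing $\exists s$ expresses existence with $k$ blocks. This gives the upper bounds for graphical games and, by [Son85] and [Ber80], those for polymatrix games.

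For normal-form games, note that coalition sizes decrease strictly from block to block. The coalition in the last block is therefore a pair. Replace that block by a disjunction over all pairs $\{i,j\}$, introducing variables only for $s'_i$ and $s'_j$ and reusing the preceding strategies of the other players. Every term of $u_i(a,s')$ and $u_j(a,s')$ then has at most one factor from the last block. Hence verification lies in $\Pi^{\rm lin}_{k-1}\mathbb R$ and existence lies in $\Sigma^{\rm lin}_k\mathbb R$. ∎
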